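\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
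\newcommand{\bw}{\mathbf{w}}
\newcommand{\tl}[1]{\widetilde{#1}}

\begin{document}
\title[Signed $p$-Kostka numbers]{Non-vanishing and a Hecke algebra formula for signed $p$-Kostka numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which signed Young modules are direct summands of a given signed Young permutation module. This gives necessary and sufficient conditions for equality in both reduction theorems of Giannelli, Lim, O'Donovan and Wildon. We then express all signed $p$-Kostka numbers in terms of decomposition numbers of Hecke algebras at a $(p+2)$th root of unity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of odd characteristic $p$. A pair of compositions $(\alpha|\beta)$ of size $|\alpha|+|\beta|=n$ defines the \emph{signed Young permutation module}
\[ M(\alpha|\beta)=\Ind_{\sym{\alpha}\times\sym{\beta}}^{\sym{n}}(F\boxtimes\sgn). \]
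Donkin \cite{Do} showed that the indecomposable summands of these modules, the \emph{signed Young modules} $Y(\lambda|p\mu)$, are labelled by the pairs of partitions $(\lambda|p\mu)$ of size $n$. The multiplicities $[M(\alpha|\beta):Y(\lambda|p\mu)]$ are the \emph{signed $p$-Kostka numbers}. They depend on the field only through~$p$. We put $M^\alpha=M(\alpha|\varnothing)$ and $Y^\lambda=Y(\lambda|\varnothing)$. If $\lambda$ is $p$-restricted then $Y^\lambda$ is projective, and we also call it $P^\lambda$.

Write $\lambda=\sum_{i\ge0}p^i\lambda(i)$, with each $\lambda(i)$ a $p$-restricted partition, for the $p$-adic expansion of $\lambda$. Let $\ell_p(\lambda|p\mu)$ be the largest $i$ such that $\lambda(i)$ or $\mu(i-1)$ is non-empty. Our starting point is the following pair of reduction theorems, which extend work of Gill \cite{Gi}.

\begin{thm}[Giannelli, Lim, O'Donovan and Wildon {\cite[Theorems 1.2, 1.3]{GLOW}}]\label{T:GLOW}
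Let $(\lambda|p\mu)$ and $(\nu|p\tau)$ be pairs of partitions, let $x$ and $y$ be pairs of compositions of the same respective sizes, and let $k>\ell_p(\lambda|p\mu)$. Then
\begin{align}
[M(px):Y(p\lambda|p^2\mu)]&\le[M(x):Y(\lambda|p\mu)],\label{eq:first}\\
[M(x+p^ky):Y(\lambda+p^k\nu|p(\mu+p^k\tau))]&\ge[M(x):Y(\lambda|p\mu)]\,[M(py):Y(p\nu|p^2\tau)].\label{eq:second}
\end{align}
\end{thm}

A sufficient condition for equality in each case is given in \cite{GLOW}. To decide equality in general one has to know when a signed $p$-Kostka number is zero. Our first main theorem answers this question.

Let $\lambda$ be $p$-restricted. Define $c_{ij}\in\{0,1\}$ for $i,j\ge1$ as follows. Put $c_{ij}=0$ if $\lambda_i=0$. Fill in the other entries column by column from the left, going up each column, by the rule
\begin{equation}\label{eq:c}
c_{ij}=1\iff \lambda_i-\sum_{l<j}c_{il}+\sum_{l>i}c_{lj}\not\equiv0\pmod p.
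\end{equation}
For $r,s\ge0$ set
\[ h_\lambda(r,s)=\sum_{i\le r}\lambda_i+\sum_{i>r}\sum_{j\le s}c_{ij}. \]
Let $\W(\lambda)$ be the set of pairs of compositions $(\alpha|\beta)$ of size $|\lambda|$ such that, for all $r,s\ge 0$, the $r$ largest parts of $\alpha$ and the $s$ largest parts of $\beta$ have sum at most $h_\lambda(r,s)$. Let $\Pi(\lambda)$ be the set of compositions of $|\lambda|$ whose decreasing rearrangement is dominated by $\lambda$. For arbitrary partitions $\lambda$ and $\mu$, define the sumset
\[ \W(\lambda|p\mu)=\W(\lambda(0))+\sum_{i\ge1}p^i\bigl(\Pi(\lambda(i))\times\Pi(\mu(i-1))\bigr). \]

\begin{thm}\label{T:support}
The module $Y(\lambda|p\mu)$ is a direct summand of $M(\alpha|\beta)$ if and only if $(\alpha|\beta)\in\W(\lambda|p\mu)$. In particular, if $\lambda$ is $p$-restricted and $(\alpha|\beta)$ is a pair of partitions of size $|\lambda|$, then $P^\lambda$ is a direct summand of $M(\alpha|\beta)$ if and only if
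\[ \alpha_1+\dots+\alpha_r+\beta_1+\dots+\beta_s\le h_\lambda(r,s)\quad\text{for all }r,s\ge0. \]
\end{thm}

This leads to the sharp form of Theorem~\ref{T:GLOW}.

\begin{thm}\label{T:sharp}
In the setting of Theorem~\ref{T:GLOW}:
\begin{enumerate}
\item[(i)] the inequality \eqref{eq:first} is strict if and only if $x=(\alpha|\beta)$ lies in $\W(\lambda|p\mu)$ and $|\beta|\ne p|\mu|$; its left-hand side is then zero;
\item[(ii)] the inequality \eqref{eq:second} is strict if and only if $x+p^ky=x'+y'$ for some $x'\in\W(\lambda|p\mu)$ and $y'\in\W(p^k\nu|p^{k+1}\tau)$ with $x'\ne x$.
\end{enumerate}
\end{thm}

We next consider the values of the multiplicities. Giannelli and Lim \cite{GL} reduced their computation to the projective case; see \eqref{eq:product} below. Our last main theorem gives a formula in this remaining case.

Put $e=p+2$, and let $\HH_m$ be the Hecke algebra of $\sym{m}$ over $F$ at a primitive $e$th root of unity. It has Specht modules $\mathsf S^\omega$, and simple modules $\mathsf D_\rho$ labelled by the $e$-restricted partitions~$\rho$. In the free abelian group on all partitions, put
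\[ G(\rho)=\sum_\omega[\mathsf S^\omega:\mathsf D_\rho]\,\omega. \]
Let $f_i$ be the operator that adds a node of residue $i\in\Z/e\Z$ in all possible ways, and let $f_i^{(d)}=f_i^d/d!$. Summing over all $d_0,\dots,d_{p-1}\ge 0$ with $d_0+\dots+d_{p-1}=k$, define
\begin{align*}
T_k^+&=\sum f_p^{(d_0)}f_{p-1}^{(d_{p-1})}\cdots f_1^{(d_1)}f_0^{(d_0)}f_{p+1}^{(d_0)},\\
T_k^-&=\sum f_0^{(d_0)}f_1^{(d_1)}\cdots f_{p-1}^{(d_{p-1})}f_p^{(d_0)}f_{p+1}^{(d_0)}.
\end{align*}
For a partition $\nu$ let $B(\nu)=\{\nu_i-i:i\ge1\}$. Fix $n$. For $|\nu|\le n$, define the partition $\tl\nu$ by
\begin{equation}\label{eq:tilde}
B(\tl\nu)=\{et+r: pt+r\in B(\nu),\ 0\le r<p\}\cup\{et+p:t<n\}\cup\{et+p+1:t<-n\}.
\end{equation}
In the language of the abacus, we add one full runner and one empty runner to $\nu$.

\begin{thm}\label{T:Hecke}
Let $(\alpha|\beta)=(\alpha_1,\dots,\alpha_r|\beta_1,\dots,\beta_s)$ have size $n$. There are unique integers $m_\rho\ge0$ such that
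\[ T^-_{\beta_s}\cdots T^-_{\beta_1}\,T^+_{\alpha_r}\cdots T^+_{\alpha_1}\,\tl\varnothing=\sum_\rho m_\rho\,G(\rho). \]
For every $p$-restricted partition $\lambda$ of $n$, the partition $\tl\lambda$ is $e$-restricted and
\[ [M(\alpha|\beta):P^\lambda]=m_{\tl\lambda}. \]
\end{thm}

Together with \eqref{eq:product}, this determines every signed $p$-Kostka number from the decomposition matrices of the algebras $\HH_m$. Equivalently, it determines the characters of the simple polynomial modules for the general linear supergroups, in every odd characteristic. Those decomposition matrices are in turn given by $p$-Kazhdan--Lusztig polynomials \cite{EL}. We do not claim that the signed numbers can be computed from the ordinary $p$-Kostka numbers alone.

\subsection*{Weights of simple modules}
Signed $p$-Kostka numbers are weight multiplicities for $\GL(N|N)$. When $\beta=\varnothing$ and $\lambda$ is $p$-restricted, Theorem~\ref{T:support} is Suprunenko's theorem \cite{Su} that a restricted simple $\GL_N$-module has the same weights as in characteristic zero. Premet \cite{Pr} extended this to other types. Coulembier, Etingof, Kleshchev and Ostrik \cite[Remark 2.2.9]{CEKO} point out that the literal analogue for supergroups is false, and they prove that certain weights survive in small degrees. Theorem~\ref{T:support} shows what is true in general: the convex hull of the weights may shrink in characteristic $p$, but every lattice point in it is a weight. The rule \eqref{eq:c} is Serganova's algorithm, as used by Brundan and Kujawa \cite{BKu}. Our proof rests on an exchange property of the kind studied in discrete convex analysis \cite{Mu}, and does not assume Suprunenko's theorem.

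For weight multiplicities, Agarwal and Kannan \cite{AK} relate the character problem for $\GL(a|b)$ to that for $\GL_{a+b(p-1)}$ by semisimplification. Their method passes through Jordan block decompositions of simple modules, whereas Theorem~\ref{T:Hecke} takes only a decomposition matrix as input.

\subsection*{Runner removal}
James and Mathas \cite{JM} and Fayers \cite{Fa2} proved that adding an empty runner, respectively a full runner, preserves decomposition numbers in characteristic zero. The algebraic counterpart is Maksimau's subdivision isomorphism for quiver Hecke algebras \cite{Mak}, developed further in \cite{MT,Qi}. Proposition~\ref{P:Phi} is a twofold version of that isomorphism; we prove it because we need its explicit form. The comparison of symmetrizers with divided differences in Lemma~\ref{L:symm} is familiar from quiver Schur algebras \cite{SW}. The new point is that, once both runners are present, the rank of any product of symmetrizers and antisymmetrizers on disjoint sets can be read from a formal character.

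\subsection*{Outline}
Section~\ref{S:prelim} collects the results that we quote. Theorems~\ref{T:support} and~\ref{T:sharp} are proved in Section~\ref{S:weights}. Section~\ref{S:rank} contains the rank formula just mentioned, and in Section~\ref{S:runners} we deduce Theorem~\ref{T:Hecke} from it.

\section{Preliminaries}\label{S:prelim}

A composition is a finitely supported sequence of non-negative integers. A multiplicity is taken to be zero if the sizes of its two labels differ. The node $(i,j)$ of a partition has residue $j-i$, read modulo $p$ or $e$ as appropriate.

\subsection{Projective summands}
For $\lambda$ a $p$-restricted partition, $P^\lambda$ is the projective cover of the simple module $D_\lambda=\operatorname{soc}S^\lambda$. We have $[S^\lambda:D_\lambda]=1$, and $[S^\nu:D_\lambda]=0$ unless $\nu\unrhd\lambda$. Put
\[ z_{\alpha|\beta}=\sum_{(g,g')\in\sym{\alpha}\times\sym{\beta}}\sgn(g')\,gg',\qquad z_k^+=z_{(k)|\varnothing},\qquad z_k^-=z_{\varnothing|(k)}. \]
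The next lemma is standard; compare \cite{Rob}.

\begin{lem}\label{L:rank}
We have $[M(\alpha|\beta):P^\lambda]=\dim z_{\alpha|\beta}D_\lambda$.
\end{lem}

\begin{proof}
A non-zero map $M\to D_\lambda$ that factors through a projective module lifts to a surjection $M\to P^\lambda$. Hence $[M:P^\lambda]$ is the dimension of the space of maps $M\to D_\lambda$ factoring through a projective. By Higman's criterion this space is $\operatorname{Tr}_1^{\sym{n}}\Hom_F(M,D_\lambda)$. For $M=M(\alpha|\beta)$, Frobenius reciprocity identifies it with $z_{\alpha|\beta}D_\lambda$.
\end{proof}

\subsection{The general linear supergroup}
Take $N\ge n$ so large that the compositions under consideration are supported on $\{1,\dots,N\}$. Let $\Omega=\{1,\dots,N,1',\dots,N'\}$ index a basis of the natural $\GL(N|N)$-module, the primed indices being odd. Weights lie in $\Z^\Omega$, which has standard basis $(\eps_i)$. For $T\subseteq\Omega$ write $x(T)=\sum_{i\in T}x_i$. Let $L(\lambda|p\mu)$ be the simple module of highest weight $(\lambda|p\mu)$. We use three facts.

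\begin{enumerate}
\item[(S1)] We have $[M(\alpha|\beta):Y(\lambda|p\mu)]=\dim L(\lambda|p\mu)_{(\alpha|\beta)}$, by \cite[\S2.3]{Do}.
\item[(S2)] If $\lambda$ is $p$-restricted then $L(\lambda|\varnothing)$ is simple over the Lie superalgebra $\mathfrak{gl}(N|N)$. Moreover $L(\lambda+p\nu|p\mu)$ is the tensor product of $L(\lambda|\varnothing)$ with the Frobenius twist of the simple $\GL_N\times\GL_N$-module $L(\nu)\boxtimes L(\mu)$. See \cite{Ku}.
\item[(S3)] For each total order on $\Omega$ with $1<\dots<N$ and $1'<\dots<N'$, a simple module has a highest weight $x$. It maximizes $x(T)$ among all weights, for each initial segment $T$. Suppose that $i$ immediately precedes $j'$, and that these two indices are interchanged. Then the new highest weight is $x$ if $p$ divides $x_i+x_{j'}$, and is $x-\eps_i+\eps_{j'}$ otherwise. See \cite[Lemmas 4.1, 4.2]{BKu}.
\end{enumerate}

By (S1), (S2) and Steinberg's tensor product theorem for $\GL_N$,
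\begin{equation}\label{eq:product}
[M(\alpha|\beta):Y(\lambda|p\mu)]=\sum\,[M(\gamma_0|\delta_0):P^{\lambda(0)}]\prod_{i\ge1}[M^{\gamma_i}:P^{\lambda(i)}]\,[M^{\delta_i}:P^{\mu(i-1)}],
\end{equation}
where the sum is over all compositions $\gamma_i,\delta_i$ with $\alpha=\sum p^i\gamma_i$ and $\beta=\sum p^i\delta_i$. A proof using only symmetric groups is given in \cite[\S3]{GL}.

\subsection{Quiver Hecke algebras}\label{S:KLR}
Take a quiver with no loops and at most one arrow between any two vertices. A \emph{word} is a sequence of vertices. Its \emph{content} $\bd=(d_i)$ counts the occurrences of each vertex. Put $|\bd|=\sum d_i$ and $\bd!=\prod d_i!$.

Let $|\bd|=k$. A \emph{point} is a sequence $u=((i_1,t_1),\dots,(i_k,t_k))$ with $t_r\in F$, whose word $i_1\cdots i_k$ has content $\bd$. Let $\Pol_\bd$ be the ring of functions on points that are polynomial in the $t_r$ for each word. It contains the indicator function $1_\bi$ of each word $\bi$, and the coordinate functions $y_r(u)=t_r$. The group $\sym{k}=\langle s_1,\dots,s_{k-1}\rangle$ permutes the entries of a point, and so acts on $\Pol_\bd$. Define
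\begin{equation}\label{eq:psi}
(\psi_rg)(u)=\begin{cases}
\bigl(g(s_ru)-g(u)\bigr)/(t_r-t_{r+1})&\text{if }i_r=i_{r+1},\\
(t_{r+1}-t_r)\,g(s_ru)&\text{if }i_r\to i_{r+1},\\
g(s_ru)&\text{otherwise.}
\end{cases}
\end{equation}
The algebra of operators generated by $\Pol_\bd$ and the $\psi_r$ is the \emph{quiver Hecke algebra} $R_\bd$ of \cite{KL,Rou}. Reversing an arrow gives an isomorphic algebra, by an isomorphism fixing $\Pol_\bd$. All our $R_\bd$-modules are finite dimensional, with the $y_r$ acting nilpotently. The \emph{formal character} of such a module $X$ is the function $\bi\mapsto\dim1_\bi X$. The following facts are in \cite{KL,Rou}.

\begin{enumerate}
\item[(R1)] Choose any reduced expression for each $w\in\sym{k}$, and let $\psi_w$ be the corresponding product of the $\psi_r$. The $\psi_w$ form a basis of $R_\bd$, both as a left and as a right $\Pol_\bd$-module.
\item[(R2)] If $\bd=\bd^1+\dots+\bd^l$, concatenation embeds $R_{\bd^1}\otimes\dots\otimes R_{\bd^l}$ in $R_\bd$. The image is a \emph{parabolic subalgebra}; we write $1_{\bd^1,\dots,\bd^l}$ for its identity.
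\item[(R3)] Suppose that equal letters are consecutive in the word $\bw$. Let $w_0$ be the longest element of the stabilizer of $\bw$, and put $\partial=\psi_{w_0}1_\bw$. Then $1_\bw R_\bd1_\bw$ is a tensor product of nil-Hecke algebras. It is a matrix algebra of size $\bd!$ over its centre, in which $\partial$ is a matrix unit. Also $\partial\psi_v=0=\psi_v\partial$ for all $v\ne1$ in the stabilizer.
\end{enumerate}

Let $\Sigma=\sum_{w\in\sym{k}}w$, acting on rational functions of points. For a set $E$ of arrows, define the following functions, where each product is over pairs $r<r'$:
\[ \Delta(u)=\prod_{i_r=i_{r'}}(t_r-t_{r'}),\quad
U_E(u)=\prod_{(i_r\to i_{r'})\in E}(t_r-t_{r'}),\quad
V_E(u)=\prod_{(i_{r'}\to i_r)\in E}(t_r-t_{r'}). \]
We omit the subscript when $E$ is the set of all arrows. In (R3) we have $\partial=\pm1_\bw\Sigma\Delta^{-1}1_\bw$, by the usual formula for the longest divided difference.

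\section{Non-vanishing and the reduction theorems}\label{S:weights}

Fix a $p$-restricted partition $\lambda$ of $n$. Let $L=L(\lambda|\varnothing)$ and let $W\subseteq\Z^\Omega$ be its set of weights. We begin with the exchange property.

\begin{lem}\label{L:exchange}
Let $x,y\in W$ and $T\subseteq\Omega$, with $x(T)>y(T)$. Then there exist $i\in T$ and $j\notin T$ such that $x_i>y_i$, $x_j<y_j$ and $x-\eps_i+\eps_j\in W$.
\end{lem}

\begin{proof}
The matrix unit $E_{ji}\in\mathfrak{gl}(N|N)$ has weight $\eps_j-\eps_i$. By (S2), some product of matrix units, of total weight $y-x$, acts non-trivially on $L_x$. Choose such a product with as few factors as possible. Interchanging two adjacent factors changes a product only by a sign and by shorter products of the same weight, and these annihilate $L_x$. Hence every reordering of our product acts non-trivially on $L_x$.

Draw an edge $i\to j$ for each factor $E_{ji}$. In the resulting directed multigraph on $\Omega$, the outdegree minus the indegree of $i$ is $x_i-y_i$. The edges can therefore be partitioned into cycles and paths, where each path runs from a vertex with $x_i>y_i$ to a vertex with $x_j<y_j$. More edges leave $T$ than enter it, so one of these paths starts at some $i\in T$ and ends at some $j\notin T$. Reorder the product so that the factors on this path act first. Their product has weight $\eps_j-\eps_i$ and does not annihilate $L_x$.
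\end{proof}

\begin{prop}\label{P:saturated}
Let $z\in\Z^\Omega$ satisfy $z(\Omega)=n$ and $z(T)\le\max_{y\in W}y(T)$ for all $T\subseteq\Omega$. Then $z\in W$.
\end{prop}

\begin{proof}
Suppose not. Choose $x\in W$ minimizing $\sum_i|x_i-z_i|$, and choose $i$ with $x_i>z_i$. Let
\[ T=\{j\in\Omega:x-\eps_i+\eps_j\in W\}. \]
Then $i\in T$, and minimality gives $x_j\ge z_j$ for all $j\in T$. Thus $x(T)>z(T)$. The hypothesis, applied to $\Omega\setminus T$, gives $y\in W$ with $y(T)\le z(T)<x(T)$. By Lemma~\ref{L:exchange} there are $j\in T$ and $l\notin T$ such that $x'=x-\eps_j+\eps_l\in W$. Here $j\ne i$, since $l\notin T$.

Now apply Lemma~\ref{L:exchange} to the weights $x'$ and $x''=x-\eps_i+\eps_j$ and the set $\{i\}$. The only coordinate in which $x'$ is smaller than $x''$ is $j$. Hence $x'-\eps_i+\eps_j=x-\eps_i+\eps_l$ lies in $W$. This contradicts $l\notin T$.
\end{proof}

\begin{lem}\label{L:max}
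If $T$ consists of $r$ even and $s$ odd indices, then $\max_{y\in W}y(T)=h_\lambda(r,s)$.
\end{lem}

\begin{proof}
The set $W$ is invariant under $\sym{N}\times\sym{N}$, so we may take $T=\{1,\dots,r,1',\dots,s'\}$. Start from the order $1<\dots<N<1'<\dots<N'$, for which the highest weight is $(\lambda|\varnothing)$. Move $1'$ to the left past $N,N-1,\dots,r+1$, and then do the same with $2',\dots,s'$.

By (S3) and induction, just before $j'$ passes $i$ the highest weight has $i$th coordinate $\lambda_i-\sum_{l<j}c_{il}$ and $j'$th coordinate $\sum_{l>i}c_{lj}$. By \eqref{eq:c}, this step adds $c_{ij}(\eps_{j'}-\eps_i)$ to the highest weight. At the end $T$ is an initial segment, and the highest weight $x$ satisfies $x(T)=h_\lambda(r,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:support}]
For $\lambda$ $p$-restricted and $\mu=\varnothing$, combine (S1), Proposition~\ref{P:saturated} and Lemma~\ref{L:max}, noting that $N$ may be taken arbitrarily large. Since $h_\lambda(r,s)\ge h_\lambda(r,0)=\lambda_1+\dots+\lambda_r$, it follows that $[M^\alpha:P^\lambda]\ne0$ if and only if $\alpha\in\Pi(\lambda)$. The general case now follows from \eqref{eq:product}, all of whose terms are non-negative.
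\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Multiplication by $p^j$ shifts the $p$-adic expansion of a partition. So for every $j\ge1$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:twist}
[M(p^j\alpha|p^j\beta):Y(p^j\lambda|p^{j+1}\mu)]=[M^\alpha:Y^\lambda]\,[M^\beta:Y^{p\mu}].
\end{equation}
Each non-zero term of \eqref{eq:product} has $|\delta_0|=|\beta|-p|\mu|$. If $|\beta|=p|\mu|$ then $\delta_0=\varnothing$, and the sum in \eqref{eq:product} factorizes as the right-hand side of \eqref{eq:twist}. Equality then holds in \eqref{eq:first}. (For these two factorizations see also \cite[\S1]{GLOW} and \cite[\S4]{GL}.) If $|\beta|\ne p|\mu|$ then \eqref{eq:twist} is zero, and (i) follows from Theorem~\ref{T:support}.

Since $k>\ell_p(\lambda|p\mu)$, the $p$-adic expansions of $(\lambda|p\mu)$ and $(p^k\nu|p^{k+1}\tau)$ involve disjoint sets of powers of $p$. By \eqref{eq:product}, the left-hand side of \eqref{eq:second} is therefore
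\[ \sum_{x'+y'=x+p^ky}[M(x'):Y(\lambda|p\mu)]\,[M(y'):Y(p^k\nu|p^{k+1}\tau)]. \]
By \eqref{eq:twist}, the term with $x'=x$ is the right-hand side of \eqref{eq:second}. Applying Theorem~\ref{T:support} to the other terms gives (ii).
\end{proof}

\begin{eg}
Let $p=3$ and $\lambda=(2,1^4)$. Then $c_{ij}=1$ exactly when $(i,j)$ is one of
\[ (1,1),\ (4,1),\ (5,1),\ (2,2),\ (3,2),\ (1,3). \]
In particular $h_\lambda(1,1)=4$. So $P^\lambda$ is not a summand of $M((2,1)|(3))$, although the corresponding multiplicity in characteristic zero is positive. On the other hand $((1^3)|(3))\in\W(\lambda)$. Both conclusions agree with the matrix computed in \cite[\S2.2]{GL}. With $\mu=\varnothing$, the inequality \eqref{eq:first} is thus an equality for $x=((2,1)|(3))$ and is strict for $x=((1^3)|(3))$.
\end{eg}

\section{Ranks of symmetrizers}\label{S:rank}

By Lemma~\ref{L:rank}, we have to compute the rank of $z_{\alpha|\beta}$ on a simple module. The main result of this section, Proposition~\ref{P:rank}, expresses this rank through a formal character for a larger quiver.

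\subsection{Symmetrizers as operators}
From now on $R_\bd$ and $\Pol_\bd$ refer to the quiver $\Gamma$ with vertices $\Z/p\Z$ and arrows $i\to i+1$. Let $H_k$ be the degenerate affine Hecke algebra, with Coxeter generators $\sigma_r$ and polynomial generators $X_r$ satisfying $X_{r+1}\sigma_r=\sigma_rX_r+1$. Every $F\sym{k}$-module is an $H_k$-module, with the $X_r$ acting as the Jucys--Murphy elements.

Let $\widehat\Pol_\bd$ and $\widehat R_\bd$ be obtained by allowing power series in the $y_r$. We use the isomorphism of Brundan and Kleshchev \cite{BKl} and Rouquier \cite[\S3.2]{Rou} in the following form. The formulas
\begin{equation}\label{eq:BKR}
X_r\mapsto\sum_\bi(i_r+y_r)1_\bi,\qquad \sigma_r\mapsto1+\frac{X_{r+1}-X_r-1}{X_{r+1}-X_r}\,(s_r-1)
\end{equation}
define a homomorphism $H_k\to\bigoplus_{|\bd|=k}\widehat R_\bd$. It identifies modules for $\bigoplus_{|\bd|=k} R_\bd$ with the finite dimensional $H_k$-modules on which the $X_r$ have eigenvalues in $\Z/p\Z$. The formal character of $S^\nu$ counts the standard $\nu$-tableaux with each residue sequence. The formal characters of the simple modules are linearly independent \cite[Theorem 5.3.1]{Kl}.

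For $A,A'\in\widehat R_\bd$, write $A\sim A'$ if $A=gA'g'$ for some units $g,g'$ of $\widehat\Pol_\bd$.

\begin{lem}\label{L:symm}
In $\widehat R_\bd$, where $|\bd|=k$, we have $z_k^+\sim\Sigma V\Delta^{-1}$ and $z_k^-\sim U\Sigma\Delta^{-1}$.
\end{lem}

\begin{proof}
Expand each operator as a combination of permutations with rational coefficients. From $(\sigma_r-1)z_k^+=0$ and \eqref{eq:BKR} we get $s_rz_k^+=z_k^+$. From $2z_k^-=z_k^-(1-\sigma_r)$ we get $z_k^-s_r=-z_k^-$. Each expansion is therefore determined by the coefficient of the longest permutation, which can be read from \eqref{eq:BKR}. With all products taken over $r<r'$, we obtain
\[ z_k^+=\Sigma\prod\frac{X_r-X_{r'}-1}{X_r-X_{r'}},\qquad
z_k^-=\prod(X_{r'}-X_r-1)\;\Sigma\prod\frac{1}{X_{r'}-X_r}. \]
On the word $\bi$, the factor $X_r-X_{r'}-1$ is a unit unless $i_{r'}\to i_r$, and $X_r-X_{r'}$ is a unit unless $i_r=i_{r'}$. In these exceptional cases each equals $y_r-y_{r'}$. The same holds with $r$ and $r'$ interchanged, and the lemma follows.
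\end{proof}

\subsection{Subdividing a vertex}
Let $\tl\Gamma$ be the quiver with vertices $\Z/e\Z$ and arrows
\[ \cc\to1\to2\to\dots\to p-1\to\ca,\qquad \cb\to\ca,\qquad\cb\to\cc, \]
where $\ca=p$, $\cb=p+1$ and $\cc=0$. It is the cyclic quiver with one arrow reversed. We write $\tl R$ and $\tl\Pol$ for its algebras.

Given a word $\bi$ for $\Gamma$ of content $\bd$, replace each letter $0$ by the \emph{triple} $\cb\ca\cc$. We call the resulting word $\tl\bi$ \emph{cabled}, and denote its content by $\tl\bd$. Similarly, a point $u$ gives a point $\tl u$ on replacing each entry $(0,t)$ by $(\cb,t),(\ca,t),(\cc,t)$. A word for $\tl\Gamma$ is \emph{ballot} if, in every prefix, $\cb$ occurs at least as often as $\ca$ and at least as often as $\cc$.

Fix $\bd$ and abbreviate $\tl R=\tl R_{\tl\bd}$ and $\tl\Pol=\tl\Pol_{\tl\bd}$. Let $\eta=\sum_\bi1_{\tl\bi}$, and let $J$ be the ideal of $\tl R$ generated by the $1_\bj$ with $\bj$ not ballot. Define a surjection $\pi:\eta\tl\Pol\to\Pol_\bd$ by $(\pi g)(u)=g(\tl u)$.

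\begin{prop}[compare \cite{Mak}]\label{P:Phi}
The rule $\Phi(A)\pi=\pi A$ defines a surjective homomorphism $\Phi:\eta\tl R\eta\to R_\bd$ with kernel $\eta J\eta$.
\end{prop}

\begin{proof}
Call $u$ \emph{generic} if its values $t_r$ are distinct. A \emph{good point} is a rearrangement of $\tl u$, for some generic $u$, in which each $(\cb,t)$ precedes both $(\ca,t)$ and $(\cc,t)$. The word of a good point is ballot. Reading from the left, we see that the good points with cabled words are exactly the $\tl u$ with $u$ generic.

Let $K\subseteq\tl\Pol$ consist of the functions vanishing at all good points. If $v$ is good and $s_rv$ is not, then the entries of $v$ in positions $r$ and $r+1$ are $(\cb,t),(\ca,t)$ or $(\cb,t),(\cc,t)$. In that case $(\psi_rg)(v)=0$ by \eqref{eq:psi}. Hence $K$ is an $\tl R$-submodule, and $J\tl\Pol\subseteq K$. Since $\ker\pi=\eta K$, the rule defines a homomorphism $\Phi$ into the endomorphisms of $\Pol_\bd$, and $\Phi(\eta J\eta)=0$.

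\emph{Cabled permutations.} Fix $\bi$. A permutation $w$ of its letters induces a permutation $\tl w$ of the letters of $\tl\bi$, moving each triple as a block. A reduced expression for $w$ induces one for $\tl w$. We claim that
\begin{equation}\label{eq:cable}
\Phi(\psi_{\tl w}1_{\tl\bi})=\pm\psi_w1_\bi.
\end{equation}
It suffices to take $w=s_r$. The claim is then immediate from \eqref{eq:psi}, unless $i_r=i_{r+1}=0$. In that case $\psi_{\tl w}$ has nine factors. Three are divided differences, and two carry a linear factor, coming from $\cb\to\ca$ and $\cb\to\cc$. For generic $u$, the expansion of $(\psi_{\tl w}1_{\tl\bi}\,g)(\tl u)$ involves only good points, so it is a combination of the values of $g$ at $\tl u$ and $\tl{s_ru}$. The second value arises only by making all nine interchanges, so its coefficient is $\pm(t_r-t_{r+1})^{-1}$. The operator lowers polynomial degree by one, so it annihilates constants, and the two coefficients sum to zero. This proves \eqref{eq:cable}.

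\emph{Other permutations.} Suppose that $w$ takes $\tl\bi$ to $\tl\bj$ but does not move the triples as blocks. Regard $w$ as a set of labelled strands. It induces permutations $w_\ca,w_\cb,w_\cc\in\sym{d_0}$ of the occurrences of the three letters, and these are not all equal. Say $w_\ca\ne w_\cb$; the case $w_\cc\neq w_\cb$ is the same. There are then $r,r'$ with
\[ |\{l\le r:w_\ca(l)\le r'\}|\ne|\{l\le r:w_\cb(l)\le r'\}|. \]
Let $S_1$ be the set of strands that start no later than the end of the $r$th triple of $\tl\bi$. Let $S_2$ be the set of strands that finish no later than the end of the $r'$th triple of $\tl\bj$. Each of these sets has equally many strands labelled $\ca$ and $\cb$, but $S_1\cap S_2$ does not. So one of $S_1\cap S_2$ and $S_1\cup S_2$, say $S$, has more strands labelled $\ca$ than $\cb$.

A strand that lies to the left of a member of $S$ at both ends is itself in $S$. Hence $w$ has a reduced expression that begins by moving the strands of $S$ to the front, preserving the order within $S$ and within its complement. The word reached at that stage is not ballot. For this reduced expression, $\psi_w1_{\tl\bi}\in J$.

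\emph{Conclusion.} If a triple of $\tl\bi$ starts in position $r$, then
\[ \psi_r^21_{\tl\bi}=(y_{r+1}-y_r)1_{\tl\bi}\quad\text{and}\quad\psi_{r+1}\psi_r^2\psi_{r+1}1_{\tl\bi}=(y_{r+2}-y_r)1_{\tl\bi}. \]
Both products pass through words that are not ballot, so they lie in $J$. By (R1), the quotient $\eta\tl R\eta/\eta J\eta$ is therefore spanned by the elements $\psi_{\tl w}\,g\,1_{\tl\bi}$, where $g$ is a monomial not involving the positions of $\ca$ or $\cc$. By \eqref{eq:cable} and (R1), $\Phi$ maps this spanning family to a basis of $R_\bd$.
\end{proof}

The map $\pi$ respects concatenation. Hence $\Phi$ is compatible with parabolic subalgebras: $\Phi(A_1\otimes\dots\otimes A_l)=\Phi(A_1)\otimes\dots\otimes\Phi(A_l)$.

\subsection{The rank formula}
Consider the following two words of content $\tl\bd$:
\[ \bw^+(\bd)=\cb^{d_0}\cc^{d_0}1^{d_1}\cdots(p-1)^{d_{p-1}}\ca^{d_0},\qquad
\bw^-(\bd)=\cb^{d_0}\ca^{d_0}(p-1)^{d_{p-1}}\cdots1^{d_1}\cc^{d_0}. \]
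Fix a sign, let $\bw=\bw^\pm(\bd)$, and let $\partial$ be as in (R3). For each cabled word $\bj$, let $v_\bj$ be the shortest permutation taking $\bj$ to $\bw$. Summing over the cabled words, put
\[ \mathsf m=\sum_\bj\psi_{v_\bj}1_\bj,\qquad\mathsf s=\sum_\bj1_\bj\psi_{v_\bj^{-1}}. \]

\begin{lem}\label{L:factor}
In $\widehat R_\bd$, where $|\bd|=k$, we have $\Phi(\mathsf s\,\partial\,\mathsf m)\sim z_k^\pm$.
\end{lem}

\begin{proof}
Order the vertices of $\tl\Gamma$ as they are listed in $\bw$. Let $E$ be the set of increasing arrows and $E'$ the set of decreasing arrows. The permutation $v_\bj$ interchanges exactly the pairs of letters that are out of order, and never two equal letters. So \eqref{eq:psi} gives
\[ \psi_{v_\bj}1_\bj=v_\bj V_E1_\bj,\qquad 1_\bj\psi_{v_\bj^{-1}}=\pm1_\bj U_{E'}v_\bj^{-1}. \]
Also $\Delta^{-1}v_\bj1_\bj=v_\bj\Delta^{-1}1_\bj$. Hence, up to left multiplication by a function with values $\pm1$,
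\[ \mathsf s\,\partial\,\mathsf m=\eta\,U_{E'}\,\Sigma\,V_E\,\Delta^{-1}\eta. \]

Apply this operator to a function and evaluate at $\tl u$, with $u$ generic. We get a sum over the rearrangements of $\tl u$ that have cabled words. The function $\Delta$ is non-zero at all of them. For both signs, $E$ contains $\cb\to\ca$ and $\cb\to\cc$, so $V_E$ vanishes at those that are not good. Only the points $\tl{wu}$ with $w\in\sym{k}$ remain.

At such a point, the factors of $V_E$ from $\cb\to\ca$ and $\cb\to\cc$ cancel the factors of $\Delta$ from the letters $\ca$ and $\cc$, respectively. The other factors of $\Delta$ give the function $\Delta$ for $\Gamma$. The other arrows of $\tl\Gamma$ correspond to the arrows of $\Gamma$. They all lie in $E$ if the sign is $+$, and all in $E'$ if the sign is $-$. Thus $\Phi(\mathsf s\partial\mathsf m)\sim\Sigma V\Delta^{-1}$ in the first case, and $\Phi(\mathsf s\partial\mathsf m)\sim U\Sigma\Delta^{-1}$ in the second. Now apply Lemma~\ref{L:symm}.
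\end{proof}

Let $(\alpha|\beta)=(\alpha_1,\dots,\alpha_r|\beta_1,\dots,\beta_s)$ have size $n=|\bd|$, and put $l=r+s$. For an $\tl R_{\tl\bd}$-module $X$, define
\begin{equation}\label{eq:chi}
\chi_{\alpha|\beta}(X)=\sum\frac{\dim1_\bw X}{\tl{\bd^1}!\cdots\tl{\bd^l}!},\qquad
\bw=\bw^+(\bd^1)\cdots\bw^+(\bd^r)\,\bw^-(\bd^{r+1})\cdots\bw^-(\bd^l).
\end{equation}
The sum is over all decompositions $\bd=\bd^1+\dots+\bd^l$ whose terms have sizes $\alpha_1,\dots,\alpha_r$, $\beta_1,\dots,\beta_s$, in this order. By (R3), each summand is a non-negative integer. Clearly $\chi_{\alpha|\beta}$ is additive on short exact sequences.

If $JX=0$, then Proposition~\ref{P:Phi} makes $\eta X$ an $R_\bd$-module, and hence an $H_n$-module.

\begin{prop}\label{P:rank}
Let $X$ be a simple $\tl R_{\tl\bd}$-module with $JX=0$ and $\eta X\ne0$. Then
\[ \dim z_{\alpha|\beta}\,\eta X=\chi_{\alpha|\beta}(X). \]
\end{prop}

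\begin{proof}
Fix a decomposition of $\bd$ as in \eqref{eq:chi}. Let $R'$ be the parabolic subalgebra of $\tl R$ belonging to $\tl{\bd^1},\dots,\tl{\bd^l}$, let $1'$ be its identity, and put $\eta'=\eta1'$. In this proof $\mathsf s$, $\partial$ and $\mathsf m$ denote the tensor products of the elements defined above for the $l$ factors, using the sign $+$ for the first $r$ factors and $-$ for the others.

The space $\eta X$ is the direct sum of the spaces $\eta'X$ over all decompositions, and $z_{\alpha|\beta}$ preserves each of them. By Lemma~\ref{L:factor}, its rank on $\eta'X$ is $\dim\mathsf s\partial\mathsf m\,\eta'X$. By (R3), the corresponding summand of \eqref{eq:chi} is $\dim\partial X$. So it suffices to show that $\partial\mathsf m\,\eta'X=\partial X$ and that $\mathsf s$ is injective on $\partial X$.

We first claim that, modulo $J$,
\begin{equation}\label{eq:shuffle}
\eta\tl R1'=\eta\tl R\eta'R',\qquad 1'\tl R\eta=R'\eta'\tl R\eta.
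\end{equation}
By (R1), $\eta\tl R1'$ is the sum of the spaces $1_{\tl\bi}\psi_w1_\bj R'$, where $\bj=\bj^1\cdots\bj^l$, the word $\bj^q$ has content $\tl{\bd^q}$, and $w$ shuffles the $\bj^q$ into $\tl\bi$. Modulo $J$ we may assume that $\bj$ is ballot. Call a word \emph{balanced} if $\ca$, $\cb$ and $\cc$ occur in it equally often. Every $\bj^q$ is balanced, so every $\bj^q$ is ballot.

A prefix of $\tl\bi$ that does not cut a triple is balanced, and it is a shuffle of prefixes of the $\bj^q$. As these prefixes are ballot, each of them is balanced. Comparing the prefixes of $\tl\bi$ just before and just after a triple, we see that its three letters come from a single $\bj^q$. Hence $\bj$ is cabled. This proves the first equation in \eqref{eq:shuffle}, and the second is symmetric.

Since $X$ is simple and $\eta X\ne0$, we have $X=\tl R\eta X$, and $\eta\tl R\xi\ne0$ for all non-zero $\xi\in X$. Therefore \eqref{eq:shuffle} gives
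\begin{equation}\label{eq:gen}
1'X=R'\eta'X,\qquad\text{and}\qquad\eta'R'\xi\ne0\ \text{ for all non-zero }\xi\in1'X.
\end{equation}
In each tensor factor, a permutation taking a cabled word $\bj$ to $\bw^\pm(\bd^q)$ has the form $vv_\bj$, where $v$ stabilizes $\bw^\pm(\bd^q)$ and the lengths add. So (R1) and (R3) give
\[ \partial R'\eta'=\partial\,\mathsf m\,\tl\Pol\eta',\qquad\eta'R'\partial=\eta'\tl\Pol\,\mathsf s\,\partial. \]
By \eqref{eq:gen}, the first equation shows that $\partial X=\partial\mathsf m\,\eta'X$. The second shows that if $\xi\in\partial X$ and $\mathsf s\xi=0$, then $\eta'R'\xi=0$, and so $\xi=0$.
\end{proof}

\section{Adding two runners}\label{S:runners}

It remains to find a module $X$ as in Proposition~\ref{P:rank} with $\eta X\cong D_\lambda$. We obtain it from a simple module for a Hecke algebra.

\subsection{The abacus}
Fix $n$ and put $\kappa=\tl\varnothing$. We regard the elements of $B(\omega)$ as beads on an abacus, with position $et+i$, for $0\le i<e$, lying in row $t$ of runner $i$. Adding a node of residue $i$ advances a bead by one position, into a gap on runner $i$. By \eqref{eq:tilde}, $\kappa$ is an $e$-core. Let $\bk$ be its content, that is, the content of the word of its residues.

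\begin{lem}\label{L:abacus}
Let $|\bd|=n$.
\begin{enumerate}
\item[(i)] If nodes are added to $\kappa$ one at a time, and the word of their residues has content $\tl\bd$, then this word is ballot.
\item[(ii)] Let $\bi$ have content $\bd$. The number of ways to reach $\omega$ from $\kappa$ by adding nodes with residues $\tl\bi$ is zero unless $\omega=\tl\nu$ for a partition $\nu$ of $n$. In that case it is the number of standard $\nu$-tableaux with residue sequence $\bi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Only moves of residue $\cc$ change the row of a bead, and there are at most $n$ of them. So for some $t\in\{0,\dots,n\}$, no bead passes from row $t-1$ to row $t$. In $B(\kappa)$, runner $\ca$ has no gaps in the rows before $t$, and it carries all the beads in the other rows. Hence this runner never has a net gain of beads. Moves of residue $\ca$ bring a bead to it, and moves of residue $\cb$ take one away. So $\cb$ occurs at least as often as $\ca$ in every prefix.

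Similarly, for some $t\in\{-n,\dots,0\}$, no bead passes from row $t-1$ to row $t$. In $B(\kappa)$, runner $\cb$ carries all the gaps in the rows before $t$, and it has no beads in the other rows. Hence this runner never has a net loss of beads, and $\cb$ occurs at least as often as $\cc$ in every prefix.

(ii) Let $|\nu|<n$. For $1\le i\le p-1$, the moves of residue $i$ for $\nu$ and for $\tl\nu$ clearly correspond. Consider three successive moves of residues $\cb$, $\ca$, $\cc$, starting from $\tl\nu$. On runners $0,\dots,p-1$, all beads lie in rows before $n$ and all gaps lie in rows after $-n$.

The first move takes a bead from runner $\ca$ to runner $\cb$ in some row $t$ with $-n\le t<n$. The other gaps on runner $\ca$ are in rows $n$ and beyond, so the second move must fill the gap just created. The other beads on runner $\cb$ are in rows before $-n$, so the third move must advance the bead just moved. The net effect is to move a bead from row $t$ of runner $p-1$ to row $t+1$ of runner $0$. This corresponds to adding a node of residue $0$ to $\nu$, and each such addition arises exactly once. Part (ii) follows by induction.
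\end{proof}

\subsection{Truncation by the core}
We recall some standard facts about $\HH_m$; see \cite{BKl,Mat}. Its blocks are indexed by the contents $\bg$ of the partitions of $m$. The block of content $\bg$ is the level one cyclotomic quotient of $\tl R_\bg$, and the formal character of $\mathsf S^\omega$ counts the standard $\omega$-tableaux with each residue sequence. We have $[\mathsf S^\rho:\mathsf D_\rho]=1$, and $[\mathsf S^\omega:\mathsf D_\rho]=0$ unless $\omega\unrhd\rho$. The block of the core $\kappa$ is a matrix algebra with simple module $\mathsf S^\kappa$.

Fix $\bd$ with $|\bd|=n$, and let $\HH$ be the cyclotomic quotient of content $\bk+\tl\bd$. For an $\HH$-module $Z$ we may write
\[ 1_{\bk,\tl\bd}\,Z=\mathsf S^\kappa\boxtimes Z^\kappa, \]
where $Z^\kappa$ is an $\tl R_{\tl\bd}$-module. The functor $Z\mapsto Z^\kappa$ is exact. The dimension of $1_\bj(\mathsf S^\omega)^\kappa$ is the number of ways to reach $\omega$ from $\kappa$ by adding nodes with residues $\bj$. Every simple module occurs in a Specht module, so Lemma~\ref{L:abacus}(i) shows that $JZ^\kappa=0$ for all $Z$. A similar truncation is used for RoCK blocks in \cite{Ev}.

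\begin{lem}\label{L:simple}
If $Z$ is simple, then $Z^\kappa$ is simple or zero. The non-zero modules obtained from non-isomorphic simple modules are non-isomorphic.
\end{lem}

\begin{proof}
By the general theory of idempotent truncation, it suffices to show that $1_{\bk,\tl\bd}\HH1_{\bk,\tl\bd}$ is the image of the parabolic subalgebra $\tl R_\bk\otimes\tl R_{\tl\bd}$. By (R1), it is generated as a bimodule over that subalgebra by elements $\psi_w1_\bj$, where $w$ is a shortest double coset representative. Such a $w$ takes $\bj=\bj^1\bj^2\bj^3\bj^4$ to $\bj^1\bj^3\bj^2\bj^4$, where $\bj^1\bj^2$ and $\bj^1\bj^3$ both have content $\bk$. Thus $\bj^2$ and $\bj^3$ have the same content $\bff$.

If $1_\bj\ne0$ in $\HH$, then $\bj$ is the residue sequence of a standard tableau. So $\bk-\bff$ and $\bk+\bff$ are both contents of partitions. A partition of content $\bg$ has $e$-weight
\[ \wt(\bg)=g_0-\tfrac12\sum_{i\in\Z/e\Z}(g_i-g_{i+1})^2\ge0; \]
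see \cite{Fa1}. Since $\wt(\bk)=0$, the sum $\wt(\bk+\bff)+\wt(\bk-\bff)$ is negative unless all entries of $\bff$ are equal. If they all equal $t$, then $\wt(\bk-\bff)=-t$. Hence $\bff=0$ and $w=1$.
\end{proof}

\begin{prop}\label{P:label}
Let $\lambda$ be a $p$-restricted partition of $n$ with content $\bd$. Then $\tl\lambda$ is $e$-restricted and $\eta(\mathsf D_{\tl\lambda})^\kappa\cong D_\lambda$.
\end{prop}

\begin{proof}
Consider the exact functor $\Psi(Z)=\eta Z^\kappa$ from $\HH$-modules to $R_\bd$-modules. By Lemma~\ref{L:simple} and Proposition~\ref{P:Phi}, the non-zero images of the simple modules are simple and pairwise non-isomorphic. By Lemma~\ref{L:abacus}(ii), $\Psi(\mathsf S^\omega)=0$ unless $\omega=\tl\nu$ for a partition $\nu$ of content $\bd$. Moreover $\Psi(\mathsf S^{\tl\nu})$ has the same formal character as $S^\nu$, and hence the same composition factors.

It follows that there is a unique $e$-restricted $\rho$ with $\Psi(\mathsf D_\rho)\cong D_\lambda$, and that
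\[ [\mathsf S^\omega:\mathsf D_\rho]=\begin{cases}[S^\nu:D_\lambda]&\text{if }\omega=\tl\nu,\\0&\text{otherwise.}\end{cases} \]
The map $\nu\mapsto\tl\nu$ preserves the lexicographic order, because this order is decided by the largest position at which two sets of beads differ. The lexicographically least $\omega$ for which the left-hand side is non-zero is $\rho$. For the right-hand side it is $\tl\lambda$. Therefore $\rho=\tl\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hecke}]
Let $v$ be the left-hand side of the first equation in the theorem. Read from right to left, the terms of $T_k^\pm$ spell the words $\bw^\pm(\bd)$ with $|\bd|=k$. So every partition $\omega$ occurring in $v$ has content $\bk+\tl\bd$ for some $\bd$ with $|\bd|=n$. For any $\omega$ of such a content, \eqref{eq:chi} shows that its coefficient in $v$ is
\[ \chi_{\alpha|\beta}\bigl((\mathsf S^\omega)^\kappa\bigr)=\sum_\rho[\mathsf S^\omega:\mathsf D_\rho]\;\chi_{\alpha|\beta}\bigl((\mathsf D_\rho)^\kappa\bigr). \]
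Hence $v=\sum_\rho m_\rho G(\rho)$, where $m_\rho=\chi_{\alpha|\beta}((\mathsf D_\rho)^\kappa)$ if $\rho$ has such a content, and $m_\rho=0$ otherwise. These are non-negative integers. They are unique because the $G(\rho)$ are linearly independent.

Now let $\lambda$ be $p$-restricted. By Lemma~\ref{L:simple} and Proposition~\ref{P:label}, the module $X=(\mathsf D_{\tl\lambda})^\kappa$ is simple, with $JX=0$ and $\eta X\cong D_\lambda$. Proposition~\ref{P:rank} and Lemma~\ref{L:rank} give
\[ m_{\tl\lambda}=\chi_{\alpha|\beta}(X)=\dim z_{\alpha|\beta}D_\lambda=[M(\alpha|\beta):P^\lambda].\qedhere \]
\end{proof}

We end with a small example showing the role of the extra runners.

\begin{eg}
Let $p=n=3$, so that $\kappa=(14,10,6,2^4,1^4)$. The block of $5$-weight one with core $\kappa$ contains five partitions $\omega_0\lhd\dots\lhd\omega_4$, where $\omega_1=\tl{(1^3)}$, $\omega_2=\tl{(2,1)}$ and $\omega_3=\tl{(3)}$. We have $G(\omega_i)=\omega_i+\omega_{i+1}$ for $i\le3$. One finds
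\[ T_1^-T_2^+\kappa=G(\omega_2),\qquad T_3^+\kappa=G(\omega_3),\qquad T_3^-\kappa=G(\omega_0). \]
The first equation records that $M((2)|(1))\cong P^{(2,1)}$. The other two record that the trivial and sign modules have no projective summand. They involve $\omega_4$ and $\omega_0$, which come from moving a bead on the full runner and on the empty runner, respectively.
\end{eg}

\end{document}
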